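\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{situation}[equation]{Situation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{\widetilde{\mathrm{H}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\crys}{\mathrm{crys}}
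\newcommand{\opt}{\mathrm{opt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[The optimal bound on crystalline torsion]{The optimal bound on crystalline torsion for cyclotomic ramification indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabber and Li showed that the exponent of the crystalline torsion of a smooth proper family over a $p$-adic ring of integers exceeds that of its \'etale torsion by at most a constant, which depends on the degree $i$ and the ramification index $e$. For $e=p^{n-1}(p-1)$ we prove that the best constant is $n(i-1)+v_p((i-1)!)$, in every degree. For arbitrary $e$ we determine it up to an error of at most $i-2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\cO_K$ of characteristic $0$, with perfect residue field $k$ of characteristic $p$ and ramification index $e$. Write $C$ for a completed algebraic closure of $K$. For a smooth proper formal scheme $\cX$ over $\cO_K$, let $\exp^i_{\et}(\cX)$ be the least $m\geq0$ such that $p^m$ kills the torsion of $\rH^i_{\et}(\cX_C,\Z_p)$. Define $\exp^i_{\crys}(\cX)$ in the same way from $\rH^i_{\crys}(\cX_k/W(k))$.

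Bhatt--Morrow--Scholze \cite{BMS1} bounded the \'etale torsion by the crystalline torsion. When $ie<p-1$ the two agree, by work of Caruso \cite{Car08} and Min \cite{Min21}. For arbitrary $e$ and $i$, Gabber and Li proved a converse bound.

\begin{theorem}[{\cite[Theorem 1.2]{GL}}]
\label{GL theorem}
For $i>0$ one has $\exp^i_{\crys}(\cX)\leq\exp^i_{\et}(\cX)+c$, for a constant $c$ which depends only on $e$ and $i$.
\end{theorem}

Let $c_{\opt}(e,i)$ be the smallest such constant. Our aim is to compute it. Let $n\geq0$ be the least integer with $e<p^n(p-1)$, and put
\[
c^-(e,i)=n(i-1)+v_p\big((i-1)!\big),\qquad
c^+(e,i)=n(i-1)+v_p\Big(\Big\lfloor\frac{e(i-1)}{p^{n-1}(p-1)}\Big\rfloor!\Big).
\]

\begin{theorem}[= Theorems \ref{upper bound} and \ref{lower bound}]
\label{main}
Let $i>0$.
\begin{enumerate}
\item Every $\cX$ satisfies $|\exp^i_{\crys}(\cX)-\exp^i_{\et}(\cX)|\leq c^+(e,i)$.
\item Over every $\cO_K$ with algebraically closed residue field, there is a smooth projective scheme $\cX$ with $\exp^i_{\crys}(\cX)-\exp^i_{\et}(\cX)\geq c^-(e,i)$.
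\end{enumerate}
\end{theorem}

\begin{corollary}
\label{optimal}
If $e=p^{n-1}(p-1)$ with $n\geq1$, then for all $i>0$ we have
\[
c_{\opt}(e,i)=n(i-1)+v_p\big((i-1)!\big).
\]
For any $e$ and any $i\geq2$, we have $0\leq c_{\opt}(e,i)-c^-(e,i)\leq i-2$.
\end{corollary}

To compare with \cite{GL}, let $i\geq2$ and let $n'\geq 0$ be least with $e(i-1)<p^{n'}(p-1)$. The constant obtained there is at least $(3i-2)n'$, while Legendre's formula gives
\[
c^+(e,i)=\sum_{r\geq1}\min\Big(i-1,\Big\lfloor\frac{e(i-1)}{p^{r-1}(p-1)}\Big\rfloor\Big)\leq(i-1)n'.
\]
For fixed $e$ the former grows like $i\log i$. Theorem \ref{main} shows that the true growth is linear in $i$, even when $K$ is unramified. We do not determine $c_{\opt}$ when $c^-<c^+$. For instance, when $p$ is odd we do not decide whether $c_{\opt}(1,p)$ is $0$ or $1$.

The proof of (1) builds on \cite[Proposition 3.9 and Theorem 4.2]{GL}, and through them on \cite{Min21}. From there we take the ideas of inverting $L\eta_\mu$ up to $\mu^{i-1}$ and of using the Newton polygon of $\mu^{i-1}$. We add a partial d\'ecalage, which makes it enough to use this factor once, and a divided power ring in which to measure it.

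The closest predecessors of (2) are the examples in degree $2$ of \cite[Section 2]{BMS1} and \cite[Section 6]{LL23}, which come from degenerating maps of finite flat group schemes. Such maps account for the term $n(i-1)$. The factorial has another source: invariant logarithmic forms always descend to a quotient, whereas invariant cohomology classes of a lattice need not extend to a semidirect product. Obstructions of the latter kind go back to \cite{CV66}, and related ones appear in \cite{Pet}.

Section \ref{group section} constructs the group schemes used in (2). Section \ref{Ainf section} prepares for (1). Both parts are proved in Section \ref{applications}.

\subsection*{Notations and Conventions}
We write $W=W(k)$ and fix a uniformizer $\pi$ of $K$. Throughout, $j=i-1$ and $n$ is as above. Reductions of complexes are derived, and cohomology of profinite groups is continuous. For a finite free $\Z_p$-module $V$, we identify $\ext^jV^\vee$ with alternating forms by the determinant, and with $\rH^j(V,\Z_p)$ by the cup product. Thus for $\omega\in\ext^jV^\vee$, the homogeneous cocycle $\omega(v_1-v_0,\dots,v_j-v_0)$ has class $j!\cdot\omega$. We fix an identification $T_p(\mu_{p^\infty})=\Z_p$ over $C$.

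\section{Some group cohomology arguments}
\label{group section}

In this section $j\geq1$, and we put $\rho=nj+v_p(j!)=c^-(e,i)$.

\subsection{Two ingredients}
The first lemma will produce the term $v_p(j!)$, and the second the term $nj$.

\begin{lemma}
\label{cocycle}
There are a finite free $\Z_p$-module $L_0'$ with a unipotent action of $\Z^j$, a $1$-cocycle $\eta\colon\Z^j\to L_0'$, and an invariant form $\omega_0\in\ext^j(L_0')^\vee$, such that the cocycle
\[
\Phi(\gamma_0,\dots,\gamma_j)=\omega_0\big(\eta(\gamma_1)-\eta(\gamma_0),\dots,\eta(\gamma_j)-\eta(\gamma_0)\big)
\]
generates $\rH^j(\Z^j,\Z_p)\cong\Z_p$.
\end{lemma}

\begin{proof}
Polynomials below have coefficients in $\Q_p$. We first find a symmetric polynomial function $f\colon\Z^j\to\Z_p$ with
\[
f(z_1+1,\dots,z_j+1)=f(z_1,\dots,z_j)+1.
\]
Let $f_0(z)$ be the least non-negative residue of $\sum z_a$ modulo $p^{v_p(j)}$. It is symmetric, and it is a $p$-adically locally constant function of the differences $z_a-z_1$. By Mahler's theorem, it is congruent modulo $j\cdot j!\,\Z_p$ to a polynomial in these differences. Let $f_1$ be the average of this polynomial over the symmetric group. Then $f_1\equiv f_0$ modulo $j\Z_p$, and $f=(\sum z_a-f_1)/j$ is as required.

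Next we construct an alternating, translation invariant, polynomial cocycle $\Phi_j\colon(\Z^j)^{j+1}\to\Z_p$ generating $\rH^j(\Z^j,\Z_p)$. Start with $\Phi_0=1$. Write points of $\Z^j$ as $(y,z)\in\Z^{j-1}\times\Z$, and put
\[
\Psi\big((y_1,z_1),\dots,(y_j,z_j)\big)=f(z_1,\dots,z_j)\,\Phi_{j-1}(y_1,\dots,y_j).
\]
This cochain is alternating and $\Z^{j-1}$-invariant. Translation by the last generator adds the cocycle $\Phi_{j-1}$ to it. Hence its coboundary $\Phi_j=d\Psi$ is $\Z^j$-invariant, and represents the image of $[\Phi_{j-1}]$ under the connecting isomorphism $\rH^{j-1}(\Z^{j-1},\Z_p)\cong\rH^j(\Z^j,\Z_p)$.

Finally, extend $\Phi=\Phi_j$ to an alternating $(j+1)$-linear form on $\Z_p[\Z^j]$, and let $I$ be the augmentation ideal. As $\Phi$ is polynomial, it kills some power $I^D$ in each variable. We have
\[
\Phi([\gamma_1]-[\gamma_0],\dots,[\gamma_{j+1}]-[\gamma_0])=d\Phi(\gamma_0,\dots,\gamma_{j+1})=0,
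\]
so $\Phi$ vanishes when all its arguments lie in $I$. Therefore the form $\omega_0=\Phi([\gamma],-,\dots,-)$ on $L_0'=I/I^D$ is independent of $\gamma$, hence invariant. Take $\eta(\gamma)=[\gamma]-[0]$.
\end{proof}

\begin{lemma}
\label{p-divisible}
There are a $p$-divisible group $\cG$ over $\cO_K$ and homomorphisms
\[
\iota\colon\mu_{p^\infty}\to\cG,\qquad\psi\colon\cG\to\mu_{p^\infty},\qquad\psi_0\colon\cG_k\to\mu_{p^\infty,k}
\]
such that $\psi\iota=p^n$, $\psi_0\iota_k=1$, $\psi_k=p^n\psi_0$, and $T_p(\psi)$ is surjective.
\end{lemma}

\begin{proof}
If $n=0$, take $\cG=\mu_{p^\infty}$. Otherwise $e\geq p^{n-1}(p-1)$, so $\zeta_{p^n}\equiv1$ modulo $\pi$ in the ring of integers of $K(\zeta_{p^n})$. Multiplication by $\zeta_{p^n}$ on this ring is thus a matrix $P\in\mathrm{GL}_d(\cO_K)$ of order $p^n$ which reduces to the identity. The schematic closure of $\langle P\rangle$ in $\mathrm{GL}_d$ is a commutative finite flat group scheme. It embeds in an abelian scheme by Raynaud's theorem \cite[Th\'eor\`eme 3.1.1]{BBM}. Let $\cG_1$ be the $p$-divisible group of the dual abelian scheme. Pairing with $P$ gives a map $\chi\colon\cG_1[p^n]\to\mu_{p^n}$ which is surjective over $K$ and trivial over $k$. Put
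\[
\cG=(\cG_1\times\mu_{p^\infty})/\{(x,\chi(x)^{-1}) : x\in\cG_1[p^n]\},
\]
with $\iota(z)=(0,z)$, $\psi(x,z)=z^{p^n}$ and $\psi_0(x,z)=z$. Since $\chi$ is surjective over $K$, the kernel of $\psi$ on $\cG(C)$ is a quotient of $\cG_1(C)$. It is therefore divisible, so $T_p(\psi)$ is surjective.
\end{proof}

\subsection{The construction}

\begin{situation}
\label{linear situation}
Consider the $\Z^j$-module $L=L_0\oplus L_1\oplus L_2$, where
\[
L_0=L_0'\oplus\Z_p^{j-1},\qquad L_1=\ext^{j-1}L_0^\vee,\qquad L_2=\Z_p.
\]
The action on $\Z_p^{j-1}$ and on $L_2$ is trivial. Let $x_1,\dots,x_{j-1}$ be the coordinates of $\Z_p^{j-1}$, and $x_0$ that of $L_2$. Put $L'=L_0'\oplus L_1$. Choose a basis of $L_0^\vee$, let $(\alpha_S)$ be the resulting monomial basis of $L_1$, and let $(y_S)$ be its dual basis. We have two $\Z^j$-invariant $j$-forms on $L$:
\[
\kappa=\sum_Sy_S\wedge\alpha_S,\qquad\delta=x_0\wedge x_1\wedge\dots\wedge x_{j-1}.
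\]
(The first is the tautological form of multisymplectic geometry.) An element $\sigma$ of $\mathrm{Hom}(L_0,L_1)=L_0^\vee\otimes\ext^{j-1}L_0^\vee$ has a wedge product $\wedge(\sigma)\in\ext^jL_0^\vee$, and
\[
(1+\sigma)^*\kappa=\kappa+\wedge(\sigma).
\]
Let $U=\{\sigma:\wedge(\sigma)=0\}$, acting on $L$ through $\sigma\mapsto1+\sigma$. It fixes $\kappa$ and $\delta$.

Let $\nu\colon L_2\to L_1$ send $1$ to $x_1\wedge\dots\wedge x_{j-1}$. Given integers $b\geq2$ and $\ell\geq1$, let $h$ be the automorphism of $L$ which is the identity on $L_0$ and is $(1+p^b)(1+\nu)$ on $L_1\oplus L_2$. Put
\[
g=h^\ell,\qquad\lambda=(1+p^b)^\ell-1,\qquad m=v_p(\lambda^2/\ell)=2b+v_p(\ell).
\]
On the space $\mathcal{V}=\Q_p\kappa\oplus\big(x_0\wedge\ext^{j-1}L_0^\vee\big)[1/p]$ we then have
\begin{equation}
\label{g formula}
g^*-1=\lambda+(1+\lambda)\ell\,\partial,
\end{equation}
where $\partial\kappa=\delta$ and $\partial$ kills the second summand.
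\end{situation}

\begin{notation}
\label{group notation}
Define a $p$-divisible group
\[
\cP=(\cG\otimes L')\oplus\big(\mu_{p^\infty}\otimes(\Z_p^{j-1}\oplus L_2)\big).
\]
It is the pushout of $\cG\otimes L'\leftarrow\mu_{p^\infty}\otimes L'\to\mu_{p^\infty}\otimes L$. So every endomorphism of $L$ preserving $L'$ acts on it; in particular $U$, $\Z^j$ and $h$ do.

Put $\beta=1+p^{n+2}$. The automorphism $\beta^{j^2}+p^{-n}(1-\beta^{j^2})\iota\psi$ of $\cG$ is the identity on $\mu_{p^\infty}$, so it acts on $\cP$. Let $w$ be its product with the automorphism given by $\beta$ on $L_0$ and by $\beta^{1-j}$ on $L_1\oplus L_2$. We let $w$ act on $L$ by these scalars; it fixes $\kappa$ and $\delta$.

The automorphisms $\Z^j$, $w$, $h$ commute, normalize $U$, and are unipotent modulo $p$. Let $\Gamma=\Z_p^{2j+4}$ act on $\cP$ and $U$, with the first $j+2$ factors acting through $\Z^j$, $w$, $g$ and the others trivially. Let $\Gamma'\subset\Gamma$ be the product of all factors except that of $g$.

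Put $T=T_p(\cP)$. The maps $p^{-n}\psi$ and $\psi_0$ induce maps
\[
\pr\colon T\to L[1/p]\qquad\text{and}\qquad\pr_0\colon\cP_k\to\mu_{p^\infty,k}\otimes L,
\]
which are equivariant for all the automorphisms above. We regard forms on $L$ as $\Q_p$-valued forms on $T$ via $\pr$.

Finally, let $G_N=T/p^N\rtimes U/p^N$ be the group of $C$-points of $\cP[p^N]\rtimes U/p^N$, and let $G_\infty=T\rtimes U$. For $\Delta\in\{\Gamma,\Gamma'\}$, we write $\tH^*(G_N\rtimes\Delta,-)$ for the kernel of restriction to $\Delta$. It is a direct summand of the cohomology.
\end{notation}

\subsection{Argument by weights}
The element $w$ acts semisimply on $(T\oplus U)[1/p]$ with eigenvalues $\beta^d$; we call $d$ the weight. The weights are $1$ on $L_0$, $1-j$ on $L_1\oplus L_2$, $-j$ on $U$, and at least $j^2-j+1$ on $\ker(\pr)$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] A nonempty sum of at most $j$ weights vanishes only if it consists of $j-1$ weights from $L_0$ and one from $L_1\oplus L_2$.
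\end{itemize}
Indeed, a sum involving $\ker(\pr)$ is at least $j^2-j+1-j(j-1)>0$. A vanishing sum with $a$ terms from $L_1\oplus L_2$ and $a'$ terms from $U$ has $aj+a'(j+1)$ terms in all, which forces $(a,a')=(1,0)$.

\begin{lemma}
\label{weights}
There is an integer $c_1$, independent of $b$ and $\ell$, with the following property. For all $0<a<N\leq\infty$ and $\Delta\in\{\Gamma,\Gamma'\}$, the number $p^{c_1}$ kills $\tH^r(G_N\rtimes\Delta,\Z/p^a)$ for $r<j$, and kills the kernel of
\[
\tH^j(G_N\rtimes\Delta,\Z/p^a)\to\rH^j(T,\Z/p^a).
\]
\end{lemma}

\begin{proof}
The case $N=\infty$ follows from the others by a colimit, so let $N$ be finite. All coefficients are $\Z/p^a$. For a finite free $\Z_p$-module $V$ we have, naturally in $V$,
\[
\rH^*(V/p^N)=\big(\ext^*V^\vee\otimes\mathrm{Sym}^*V^\vee\big)/p^a,
\]
with the symmetric generators in degree $2$. (For $p=2$ this uses $N>a$.)

The subgroup $(T_p\cG\otimes L_1)/p^N$ of $G_N$ is central, with abelian quotient. The $E_2$-page of its Hochschild--Serre spectral sequence is thus the reduction modulo $p^a$ of
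\[
\mathcal{E}=\ext^*(T\oplus U)^\vee\otimes\mathrm{Sym}^*(T\oplus U)^\vee.
\]
This spectral sequence maps to the degenerate one for $T_p\cG\otimes L_1\subset T$, by the projection $\mathcal{E}\to\ext^*T^\vee$. Let $Q$ be the characteristic polynomial of $w$ on
\[
\mathcal{E}^1\oplus\dots\oplus\mathcal{E}^{j-1}\oplus\ker\big(\mathcal{E}^j\to\ext^jT^\vee\big).
\]
By $(*)$ we have $Q(1)\neq0$. The operator $Q(w)^{j+1}$ kills $\rH^q(G_N)$ for $0<q<j$, and it kills $\ker(\rH^j(G_N)\to\rH^j(T))$.

Now $\tH^r(G_N\rtimes\Delta)$ is filtered by subquotients of the groups $\rH^{r-q}(\Delta,\rH^q(G_N))$ with $1\leq q\leq r$, and the piece with $q=r$ is a subgroup of $\rH^r(G_N)^\Delta$. As $w$ lies in the abelian group $\Delta$, it acts trivially on all of these. Hence we may take $c_1=j(j+1)v_p(Q(1))$.
\end{proof}

\subsection{Argument for divisibility}
Put $\Pi=G_\infty\rtimes\Gamma'$. This group does not depend on $b$ or $\ell$. It is an iterated extension of copies of $\Z_p$, so $\RG(\Pi,\Z_p)$ is a perfect complex. By Lemma \ref{weights}, the group $\tH^r(\Pi,\Z_p)$ is finite for $r<j$, and restriction to $T$ embeds
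\[
F=\tH^j(\Pi,\Z_p)/\mathrm{torsion}
\]
into the $(U\rtimes\Gamma')$-invariants of $\ext^jT^\vee$.

\begin{lemma}
\label{divisibility}
We have $F\subset\mathcal{V}$ and $\partial F\subset p^\rho F$.
\end{lemma}

\begin{proof}
By $(*)$, a $w$-invariant form can be written as $\sum_Sy_S\wedge\phi(\alpha_S)+\omega'$, where $\phi$ is an endomorphism of $L_1[1/p]$ and $\omega'$ lies in the second summand of $\mathcal{V}$. If the form is also $U$-invariant, then $x\wedge\phi(\alpha)=0$ whenever $x\in L_0^\vee$ and $\alpha\in L_1$ satisfy $x\wedge\alpha=0$. So every nonzero decomposable $\alpha$ is an eigenvector of $\phi$. When $S$ and $S'$ differ in one index, $\alpha_S+\alpha_{S'}$ is decomposable, and it follows that $\phi$ is a scalar. Thus $F\subset\mathcal{V}$.

Each $x_a\circ\pr$ is $\Z_p$-valued on $T$ and is $U$-invariant, and $\Gamma'$ acts on it by a character. It therefore defines a class in $\rH^1$ of $\Pi$ with coefficients in a rank one $\Z_p$-module, vanishing on $\Gamma'$. The product of these $j$ characters is trivial, so the cup product of the classes shows that $\delta\in F$.

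It remains to prove that if $\omega=c\kappa+\omega'$ lies in $F$, then $c\in p^\rho\Z_p$. For $\gamma\in\Pi=T\rtimes(U\rtimes\Gamma')$, let $o(\gamma)\in L[1/p]$ be the image of its $T$-component under $\pr$. Since $\omega$ is invariant,
\[
\Omega(\gamma_0,\dots,\gamma_j)=\frac1{j!}\,\omega\big(o(\gamma_1)-o(\gamma_0),\dots,o(\gamma_j)-o(\gamma_0)\big)
\]
is a continuous $\Q_p$-valued cocycle on $\Pi$. It vanishes on $\Gamma'$, and its class restricts to $\omega$ on $T$. Restriction to $T$ is injective on $\tH^j(\Pi,\Q_p)$, so $[\Omega]$ comes from $\rH^j(\Pi,\Z_p)$.

We test this integrality on $\Z^j$. Regard $\omega_0$ as a form on $L_0$, choose $\sigma_0\in\mathrm{Hom}(L_0,L_1)$ with $\wedge(\sigma_0)=\omega_0$, and put $u=1+\sigma_0$. As $\omega_0$ is invariant, for $\gamma\in\Z^j$ we have
\[
u\gamma u^{-1}=(1+\sigma_0-\gamma\sigma_0\gamma^{-1})\gamma\in U\rtimes\Z^j.
\]
Choose $\tau\in T_p\cG$ with $\psi(\tau)=1$. Then
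\[
\Z^j\to\Pi,\qquad\gamma\mapsto\big(\tau\otimes u\eta(\gamma),\,u\gamma u^{-1}\big)
\]
is a homomorphism, and its composite with $o$ is $p^{-n}u\eta$. On $L_0'$ we have $u^*\kappa=\omega_0$ and $u^*\omega'=0$. Hence $\Omega$ pulls back to $\frac{c}{p^{nj}j!}\Phi$. By Lemma \ref{cocycle}, this class is integral only if $c\in p^{nj}j!\,\Z_p$.
\end{proof}

\subsection{Conclusions}
The next statement exhibits the gap of size $\rho$. Its first part will control \'etale cohomology, and its second part crystalline cohomology.

\begin{proposition}
\label{gap}
There is an $\ell$ such that, for every sufficiently large $b$, the following hold for some finite $N>m$.
\begin{enumerate}
\item The group $\tH^j(G_N\rtimes\Gamma,\Z/p^m)$ is killed by $p^{m-\rho}$.
\item There is a form $\omega\in\delta+\Z_p\kappa$ whose image in $(\ext^jL^\vee)/p^m$ is invariant under $U\rtimes\Gamma$.
\end{enumerate}
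\end{proposition}

\begin{proof}
For (2), take $\omega=\delta-\frac{\lambda}{(1+\lambda)\ell}\kappa$. The coefficient of $\kappa$ has valuation $b$. By \eqref{g formula} we have $(g^*-1)\omega=-\frac{\lambda^2}{(1+\lambda)\ell}\kappa$, which is divisible by $p^m$.

For (1), let $Z$ be the summand of $\RG(\Pi,\Z_p)$ which computes $\tH^*$. Write it as a finite direct sum of shifted finite modules and shifted free modules $F^r[-r]$. Thus $F^r=0$ for $r<j$, and $F^j=F$. Choose $c_0\geq c_1$ such that $p^{c_0}$ kills the finite modules. Let $\ell$ be the order of the unit group of the finite ring $\mathrm{End}_{D(\Z_p)}(Z)/p^{c_0}$.

For every $b$, the endomorphism $g^*-1=(h^*)^\ell-1$ of $Z$ is then divisible by $p^{c_0}$. So its only nonzero components are endomorphisms of the $F^r$. The fiber of $g^*-1$ on $Z/p^m$ computes $\tH^*(G_\infty\rtimes\Gamma,\Z/p^m)$. Hence the group
\[
H_\infty=\tH^j(G_\infty\rtimes\Gamma,\Z/p^m)
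\]
is the direct sum of $\ker(g^*-1\mid F/p^m)$ and a group killed by $p^{c_0}$. Since $\partial^2=0$, on $F[1/p]$ we have
\[
(g^*-1)^{-1}=\lambda^{-1}-(1+\lambda)\ell\lambda^{-2}\,\partial.
\]
If $b\geq\rho$, Lemma \ref{divisibility} shows that $p^{m-\rho}(g^*-1)^{-1}$ preserves $F$. So $p^{m-\rho}$ kills $H_\infty$ as soon as $b\geq\max(\rho,c_0)$.

The finite group $H_\infty$ is the colimit of the groups $H_N=\tH^j(G_N\rtimes\Gamma,\Z/p^m)$. Being finitely presented, it splits off $H_N$ for large $N$. The complement $\ker(H_N\to H_\infty)$ is killed by $p^{c_1}$, by Lemma \ref{weights}. This proves (1).
\end{proof}

\section{Some facts on \texorpdfstring{$A_{\inf}$}{Ainf} cohomology}
\label{Ainf section}

In this section $j\geq0$, and $\cX$ is a smooth proper formal scheme over $\cO_K$.

\begin{notation}
Put $A=A_{\inf}=W(\cO_C^\flat)$ and $\mu=[\epsilon]-1$, as in \cite{BMS1}. Normalize the valuation $v$ on $C^\flat$ by $v(p^\flat)=1$, so that $v(\pi^\flat)=1/e$. An $A$-module is \emph{almost zero} if it is killed by $[x]$ whenever $v(x)>0$. Such modules are stable under subquotients, extensions, colimits and $\mathrm{Tor}$.

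Let $B_0=A\big[[\pi^\flat]^r/r! : r\geq1\big]\subset A[1/p]$, and let $B$ be its $p$-adic completion. The ring $B$ is $p$-torsion free. It is a divided power thickening of $A/(p,[\pi^\flat])=\cO_C/\pi$, and it receives divided power maps from $A_{\crys}$ and from $W$.
\end{notation}

\begin{remark}
\label{known facts}
Let $\mathfrak{X}=\cX_{\cO_C}$, and let $\cK\in D(\mathfrak{X}_{\mathrm{Zar}},A)$ be the derived pushforward of $\mathbb{A}_{\inf}$ from the pro-\'etale site of $\cX_C$. Put $R=\RG(\mathfrak{X},L\eta_\mu\cK)$ and $R''=\RG(\mathfrak{X},\cK)$. We use three known results.
\begin{enumerate}
\item The complex $R$ is perfect, and $R\otimes_A^LA_{\crys}\cong\RG_{\crys}(\mathfrak{X}_{\cO_C/p}/A_{\crys})$ \cite[Theorem 1.8]{BMS1}.
\item The map $\RG_{\et}(\cX_C,\Z_p)\otimes_{\Z_p}A\to R''$ is an almost isomorphism on cohomology \cite[Theorem 5.7]{BMS1}.
\item The $p$-torsion of each cohomology sheaf of $\cK/\mu$ is almost zero. This is shown in the proof of \cite[Proposition 7.5]{Bha18}; see also the proof of \cite[Proposition 3.6]{GL}.
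\end{enumerate}
Since $\mathfrak{X}_{\cO_C/\pi}=\cX_k\otimes_k\cO_C/\pi$, fact (1) and crystalline base change along $A_{\crys}\to B\leftarrow W$ give a $B$-linear isomorphism
\begin{equation}
\label{constancy}
R\otimes_A^LB\cong\RG_{\crys}(\cX_k/W)\otimes_WB.
\end{equation}
\end{remark}

\begin{lemma}
\label{valuation}
If $\mu^j\cdot(B/p^c)$ is almost zero, then $c\leq c^+(e,i)$.
\end{lemma}

\begin{proof}
In the Teichm\"uller expansion of $\mu^j$, the coefficient of $p^{nj}$ has valuation $t=j/(p^{n-1}(p-1))$. This is \cite[Lemma 4.1]{GL} for $j>0$, and is clear for $j=0$. Put $s=\lfloor et\rfloor$, so that $c^+(e,i)=nj+v_p(s!)$. Choose $x$ with $0<v(x)<(s+1)/e-t$.

Suppose that $c>c^+(e,i)$. We have $B/p^c=B_0/p^c$ and $B_0\subset\frac1{s!}A+[\pi^\flat]^{s+1}A[1/p]$. As $A/[\pi^\flat]^{s+1}$ is $p$-torsion free, we get
\[
[x]\mu^j\in A\cap p^cB_0\subset p^{nj+1}A+[\pi^\flat]^{s+1}A.
\]
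Looking at the coefficient of $p^{nj}$ gives $v(x)+t\geq(s+1)/e$, a contradiction.
\end{proof}

\begin{proposition}
\label{partial decalage}
The natural map $R\to R''$ factors through a complex $R'$ with the following properties, for all $m\geq1$.
\begin{enumerate}
\item There is a map $R''\to R'$ whose composites with $R'\to R''$, in both orders, equal $\mu^j$.
\item The map $\rH^j(R)\to\rH^j(R')$ is bijective.
\item The map $\rH^j(R/p^m)\to\rH^j(R'/p^m)$ is almost surjective.
\item The map $\rH^j(R\otimes_A^LB/p^m)\to\rH^j(R'\otimes_A^LB/p^m)$ is almost injective.
\end{enumerate}
\end{proposition}

\begin{proof}
The sheaf $\mathcal{H}^0(\cK)$ has no $\mu$-torsion. So we may represent $\cK$ by a complex of $\mu$-torsion free sheaves in non-negative degrees. Recall that $(\eta_\mu\cK)^r=\{x\in\mu^r\cK^r: dx\in\mu^{r+1}\cK^{r+1}\}$. For $a\geq0$, put
\[
\cK_a=\eta_\mu\cK+\mu^a\cK\subset\cK.
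\]
This complex agrees with $\eta_\mu\cK$ in degrees $<a$, and with $\mu^a\cK$ in degrees $\geq a$. We set $R'=\RG(\mathfrak{X},\cK_j)$. Then (1) holds because $\mu^j\cK\subset\cK_j\subset\cK$.

The complex $\cK_a/\eta_\mu\cK$ starts in degree $a$, and its first differential is injective. So it lies in $D^{\geq a+1}$. Applying this with $a=j+1$, we get an injection
\[
\mathcal{H}^{j+1}(\cK_j/\eta_\mu\cK)\hookrightarrow\mathcal{H}^{j+1}(\cK_j/\cK_{j+1})\cong\mathcal{H}^{j+1}(\cK/\mu).
\]
Let $Q$ be the cone of $R\to R'$. The case $a=j$ shows that $Q\in D^{\geq j+1}$, which gives (2). By the injection above and Remark \ref{known facts}(3), the module $\rH^j(Q/p^m)=\rH^{j+1}(Q)[p^m]$ is almost zero. This gives (3).

Since $A/p$ is a valuation ring, $B/p$ has Tor-dimension at most $1$ over it. Hence
\[
\rH^{j-1}(Q\otimes_A^LB/p)=\mathrm{Tor}_1^{A/p}\big(\rH^j(Q/p),B/p\big)
\]
is almost zero. By induction on $m$, so is $\rH^{j-1}(Q\otimes_A^LB/p^m)$, and (4) follows.
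\end{proof}

\section{Applications}
\label{applications}

We start with the upper bound.

\begin{theorem}
\label{upper bound}
For every smooth proper formal scheme $\cX$ over $\cO_K$ and every $i>0$, we have
\[
|\exp^i_{\crys}(\cX)-\exp^i_{\et}(\cX)|\leq c^+(e,i).
\]
\end{theorem}

\begin{proof}
Write $a=\exp^i_{\et}(\cX)$ and $a'=\exp^i_{\crys}(\cX)$, and fix $m>\max(a,a')$. For a complex $Z$ of $A$-modules, put
\[
H(Z)=\rH^j(Z\otimes_A^LB/p^m),\qquad\Theta(Z)=\rH^i(Z\otimes_A^LB)[p^m].
\]
Let $I(Z)\subset H(Z)$ be the image of $\rH^j(Z)\otimes_AB$. The Bockstein map induces a surjection $H(Z)/I(Z)\to\Theta(Z)$. As $B$ is flat over $W$, \eqref{constancy} identifies $\Theta(R)$ with $\rH^i_{\crys}(\cX_k/W)_{\mathrm{tors}}\otimes_WB$. By Remark \ref{known facts}(2), both $H(R'')/I(R'')$ and $\Theta(R'')$ are almost isomorphic to $\rH^i_{\et}(\cX_C,\Z_p)_{\mathrm{tors}}\otimes_{\Z_p}B$.

In particular $p^a$ almost kills $H(R'')/I(R'')$. By Proposition \ref{partial decalage}(1), $p^a\mu^j$ almost kills $H(R')/I(R')$. By parts (2) and (4), the map $H(R)/I(R)\to H(R')/I(R')$ is almost injective. Hence $p^a\mu^j$ almost kills $\Theta(R)$, which has $B/p^{a'}$ as a direct summand. Lemma \ref{valuation} gives $a'-a\leq c^+(e,i)$.

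In the other direction, $\Theta(R'')$ is almost generated over $B$ by the Bocksteins of the elements of $\rH^j(R''/p^m)$. By parts (1) and (3), $\mu^j\rH^j(R''/p^m)$ is almost contained in the image of $\rH^j(R/p^m)$. So $\mu^j\Theta(R'')$ is almost contained in the image of $\Theta(R)$, which is killed by $p^{a'}$. Thus $p^{a'}\mu^j$ almost kills $B/p^a$, and Lemma \ref{valuation} gives $a-a'\leq c^+(e,i)$.
\end{proof}

We now turn the groups of Section \ref{group section} into geometry.

\begin{situation}
\label{stack situation}
Assume that $k$ is algebraically closed and $j\geq1$. Choose $\ell$, $b$, $N$ as in Proposition \ref{gap}, with $m=2b+v_p(\ell)$. Choose $M$ so that the first $j+2$ factors of $\Gamma$ act on $\cP[p^N]\rtimes U/p^N$ through $(\Z/p^M)^{j+2}$. We obtain a finite flat group scheme
\[
\mathbf{G}=\cP[p^N]\rtimes\mathbf{G}_0,\qquad\text{where }\mathbf{G}_0=U/p^N\rtimes(\Z/p^M)^{j+2}\text{ is constant}.
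\]
Let $E'$ be the canonical lift to $\cO_K$ of an ordinary elliptic curve. It contains a constant subgroup scheme $\Z/p^M$; let $E$ be the quotient. Let $\mathbf{G}$ act on $(E')^{j+2}$ by translations, through $(\Z/p^M)^{j+2}$, and put
\[
\cS=[(E')^{j+2}/\mathbf{G}].
\]
This is a smooth stack over $\cO_K$, and the map $\cS\to E^{j+2}$ has a natural section. We write $\tH^*$ for the kernel of restriction to this section, a direct summand of the cohomology of $\cS$. Its complement is the cohomology of $E^{j+2}$. Crystalline cohomology of stacks is defined by descent, as in \cite[Section 2]{ABM}.

The stack $\cS_C$ is a $K(\pi,1)$ with group $G_N\rtimes\pi_1(E_C^{j+2})$. The pro-$p$ part of $\pi_1(E_C^{j+2})$ may be identified with $\Gamma$, and the rest acts trivially. Hence
\begin{equation}
\label{etale side}
\tH^*_{\et}(\cS_C,\Z/p^m)=\tH^*(G_N\rtimes\Gamma,\Z/p^m).
\end{equation}
\end{situation}

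\begin{lemma}
\label{crystalline class}
The module $\tH^j_{\crys}(\cS_k/W_m)$ contains an element of order $p^m$.
\end{lemma}

\begin{proof}
We use the de Rham--Witt complex \cite{Ill79}. Let $S$ be a smooth $k$-scheme with a map to $\cS_k$. \'Etale locally on $S$, trivialize the induced $\mathbf{G}_0$-torsor. This reduces the $\mathbf{G}$-torsor to a $\cP[p^N]$-torsor, which $\pr_0$ turns into a $(\mu_{p^N}\otimes L)$-torsor. Applying $\mathrm{dlog}$ to its Kummer class gives a closed section $\xi$ of $W_m\Omega^1_S\otimes L$.

Substituting $\xi$ into the form $\omega$ of Proposition \ref{gap}(2) gives a closed section of $W_m\Omega^j_S$. A change of trivialization moves $\xi$ by an element of $\mathbf{G}_0$, and $\omega$ is invariant modulo $p^m$. So these sections glue to a closed form on $S$, functorially in $S\to\cS_k$. By descent we get a class in $\rH^j_{\crys}(\cS_k/W_m)$. It lies in $\tH^j$, because $\xi$ vanishes on the section.

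To find its order, map $\mathbb{G}_m^j$ to $\cS_k$ by the Kummer torsor under the subgroup $\mu_{p^N}\otimes(L_2\oplus\Z_p^{j-1})$ of $\mathbf{G}$ and the origin of $(E')^{j+2}$. The form $\kappa$ vanishes on $L_2\oplus\Z_p^{j-1}$, and $\delta$ is the determinant. So our class pulls back to
\[
\mathrm{dlog}\,z_0\wedge\dots\wedge\mathrm{dlog}\,z_{j-1}\in\rH^j_{\mathrm{dR}}(\mathbb{G}_m^j/W_m).
\]
This class has residue $1$, hence order $p^m$.
\end{proof}

\begin{lemma}
\label{approximation}
There is a smooth projective $\cO_K$-scheme $\cX$ such that, for $r\leq j+1$,
\[
\rH^r_{\et}(\cX_C,\Z_p)\cong\bigoplus_{q\geq0}\rH^{r-2q}_{\et}(\cS_C,\Z_p),\qquad
\rH^r_{\crys}(\cX_k/W)\cong\bigoplus_{q\geq0}\rH^{r-2q}_{\crys}(\cS_k/W).
\]
\end{lemma}

\begin{proof}
We use the Godeaux--Serre construction over a local base; see \cite[4.2.3]{Ray79} or \cite[Section 3]{Kot}. It gives a representation $V$ of $\mathbf{G}$ and a $\mathbf{G}$-stable relative complete intersection $Y\subset\mathbb{P}(V)$ of relative dimension $j+3$, such that the action on $Y$ is free and $Y/\mathbf{G}$ is smooth and projective. The scheme $\cX=(Y\times(E')^{j+2})/\mathbf{G}$ is projective. It is smooth over $Y/\mathbf{G}$ by flat descent.

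The map $\cX\to[(\mathbb{P}(V)\times(E')^{j+2})/\mathbf{G}]$ induces isomorphisms on cohomology in degrees $\leq j+1$. For \'etale cohomology, this follows from the weak Lefschetz theorem for the smooth variety $Y_C$. For crystalline cohomology, it follows from \cite[Section 5]{ABM}. There it is shown that the inclusion of a possibly singular complete intersection of dimension $d$ in projective space induces isomorphisms on Hodge, and hence crystalline, cohomology in degrees $<d$, and that this persists under products and quotient stacks. The target of our map is the projectivization of a vector bundle on $\cS$, so the projective bundle formula finishes the proof.
\end{proof}

\begin{theorem}
\label{lower bound}
Assume that $k$ is algebraically closed, and let $i>0$. There is a smooth projective scheme $\cX$ over $\cO_K$ with
\[
\exp^i_{\crys}(\cX)\geq\exp^i_{\et}(\cX)+c^-(e,i).
\]
\end{theorem}

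\begin{proof}
If $\rho=c^-(e,i)$ is zero, a point will do. So assume $\rho>0$, and hence $j\geq1$. In Situation \ref{stack situation}, take $b$ so large that $m>\rho+c_1+c^+(e,j)$. Let $\cX$ be as in Lemma \ref{approximation}. The cohomology of $E^{j+2}$ is torsion free, so in degrees $\leq i$ all torsion of $\cX$ comes from the groups $\tH^*$.

By \eqref{etale side}, Lemma \ref{weights} and Proposition \ref{gap}(1), the group $\tH^r_{\et}(\cS_C,\Z/p^m)$ is killed by $p^{c_1}$ for $r<j$, and by $p^{m-\rho}$ for $r=j$. Both exponents are less than $m$. The universal coefficient sequence therefore shows that $\tH^r_{\et}(\cS_C,\Z_p)$ is killed by $p^{c_1}$ for $r\leq j$, and that the torsion of $\tH^i_{\et}(\cS_C,\Z_p)$ is killed by $p^{m-\rho}$. Hence
\[
\exp^j_{\et}(\cX)\leq c_1\qquad\text{and}\qquad\exp^i_{\et}(\cX)\leq m-\rho.
\]

The \'etale and crystalline Betti numbers of $\cX$ agree. By Lemma \ref{approximation} and induction on the degree, the same holds for $\cS$ in degrees $\leq i$. So $\tH^j_{\crys}(\cS_k/W)$ is torsion. It is a summand of $\rH^j_{\crys}(\cX_k/W)$, so Theorem \ref{upper bound} in degree $j$ bounds its exponent by $c_1+c^+(e,j)<m$. Now
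\[
\tH^j_{\crys}(\cS_k/W_m)\cong\tH^j_{\crys}(\cS_k/W)/p^m\ \oplus\ \tH^i_{\crys}(\cS_k/W)[p^m].
\]
By Lemma \ref{crystalline class}, the second summand contains an element of order $p^m$. Therefore $\exp^i_{\crys}(\cX)\geq m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
The two theorems give $c^-(e,i)\leq c_{\opt}(e,i)\leq c^+(e,i)$. Put $s=\lfloor ej/(p^{n-1}(p-1))\rfloor$, so that $c^+-c^-=v_p(s!)-v_p(j!)$. If $e=p^{n-1}(p-1)$, then $s=j$. In general, for $j\geq1$ we have $s\leq pj-1$, and hence $v_p(s!)\leq j-1+v_p((j-1)!)$. This gives $c^+-c^-\leq j-1=i-2$.
\end{proof}

The examples above have large \'etale torsion. They settle the additive constant in Theorem \ref{GL theorem} for cyclotomic ramification indices, but we do not know whether the same gap occurs in every degree when the \'etale cohomology is torsion free.

\end{document}
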